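\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\im}{\mathrm{i}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\skp}[2]{\langle #1,#2\rangle}
\newcommand{\sas}{S\alpha S}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\sloppy
\title[Stable and operator-stable Markov fields]{Stable and operator-stable Markov processes and fields}
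\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Conditional independence is characterized for symmetric stable and operator-stable random vectors without Gaussian component: it holds exactly when a linear substitution turns it into ordinary independence. It follows, for every $0<\alpha<2$, that the right and the left Ornstein--Uhlenbeck processes are the only nonconstant, stochastically continuous, stationary symmetric $\alpha$-stable Markov processes on the line. The vector-valued stationary Markov processes and the dependence graphs of stable vectors are determined as well.
\end{abstract}
\maketitle

\section{Introduction}
The Markov property is a basic tool in the modelling of time series and spatial data, and for Gaussian models it is well understood. By a theorem of Doob \cite{Doob}, a real, stationary, stochastically continuous Gaussian Markov process is either constant or of Ornstein--Uhlenbeck type. Conditional independence in a Gaussian vector corresponds to zeros of the inverse covariance matrix, so that every finite graph is the dependence graph of such a vector, see \cite{Lau}.

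For heavy-tailed data the natural substitutes are the symmetric $\alpha$-stable ($\sas$) laws with $0<\alpha<2$, see \cite{ST}. Their Markov properties were investigated by Adler, Cambanis and Samorodnitsky \cite{ACS}. Let $M_\alpha$ be an $\sas$ random measure on $\R$ with Lebesgue control measure and let $\lambda>0$. Then the \textit{right Ornstein--Uhlenbeck process}
\begin{equation}\label{eq:right}
X(t)=\int_{-\infty}^t \e^{-\lambda(t-s)}\,M_\alpha(ds)
\end{equation}
and the \textit{left Ornstein--Uhlenbeck process}
\begin{equation}\label{eq:left}
X(t)=\int_t^{\infty} \e^{-\lambda(s-t)}\,M_\alpha(ds)
\end{equation}
are stationary and Markov. In contrast to the Gaussian case their laws differ. For $1<\alpha<2$ the paper \cite{ACS} gives necessary conditions for the Markov property and applies them to special classes, namely time-changed L\'evy motions, scale mixtures of Gaussian processes, moving averages and harmonizable processes. This leaves open whether there are stationary $\sas$ Markov processes besides \eqref{eq:right} and \eqref{eq:left}. We are not aware of an answer for any value of $\alpha<2$.

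The corresponding problem for max-stable processes was solved by Dombry and Eyi-Minko \cite{DE}, and conditional independence for max-stable vectors is studied in \cite{PS}. For sum-stable vectors the obstacle is that neither densities nor conditional laws are explicit. The existing work either prescribes a linear recursive structure, as in \cite{MK} and in the theory of noncausal autoregressions \cite{GJ,GZ}, or it changes the notion of conditioning. Thus \cite{EIS,EIT} treat conditional independence for L\'evy measures, which amounts to conditioning on an entire path of a L\'evy process rather than on a random vector.

Our aim is a necessary and sufficient condition for ordinary conditional independence. For jointly $\sas$ random vectors $X,Y,Z$ of arbitrary dimensions we prove that $X$ and $Z$ are conditionally independent given $Y$ if and only if $Y$ can be rewritten linearly as a pair $(Y',Y'')$ such that
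\begin{equation}\label{eq:intro}
(X-aY'',\,Y')\quad\text{and}\quad(Z-bY',\,Y'')\quad\text{are independent}
\end{equation}
for suitable matrices $a$ and $b$. This answers the question above.

We work in the setting of Kremer and Scheffler \cite{KS}, who constructed operator-self-similar fields from operator-stable random measures. They dispense with explicit formulas and work with two properties of the noise: a scaling relation for its characteristic function, and the disintegration of its L\'evy measure in generalized polar coordinates. We use the same two properties to prove rigidity. Consequently our result holds for all fields driven by a symmetric operator-stable random measure without Gaussian component. The second ingredient is Ginibre's duplication of variables \cite{Gin}, in a form close to the one used for lattice Gaussians in \cite{RS}. It yields a correlation inequality in which conditional independence forces equality. The scaling orbits of the L\'evy measure then convert this equality into \eqref{eq:intro}.

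Section 2 introduces the class of laws under consideration and describes independence within it. In Section 3 we prove the criterion \eqref{eq:intro} and discuss its hypotheses. Section 4 classifies the stationary Markov processes, both real and vector-valued, and treats the self-similar case. In Section 5 we determine the dependence graphs of stable vectors.

\section{Operator-stable spaces and splittings}
We write $\norm{\cdot}$ and $\skp{\cdot}{\cdot}$ for the Euclidean norm and inner product. For a matrix $A$ let $A^*$ be its transpose and, if $A$ is square, let $r^A=\exp((\ln r)A)$. A law is \textit{full} if no hyperplane carries it. Random variables that agree a.s.\ are identified.

Let $\mu$ be a full, symmetric, operator-stable law on $\R^k$ without Gaussian component. The following facts are contained in Theorems 7.2.1 and 7.2.5 of \cite{MS}, see also Section 2 of \cite{KS}. We have $\widehat\mu=\exp(-\psi_0)$ with $\psi_0(u)=\int(1-\cos\skp{u}{x})\,\nu_0(dx)$. There are a matrix $B$, whose eigenvalues have real parts larger than $1/2$, and a finite measure $\sigma$ on a compact set $S_B\subset\R^k\setminus\{0\}$ such that
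\begin{equation}\label{eq:scaling}
\psi_0(r^{B^*}u)=r\,\psi_0(u),\qquad r>0,\ u\in\R^k,
\end{equation}
and such that for all measurable $g\ge0$
\begin{equation}\label{eq:polar}
\int g(x)\,\nu_0(dx)=\int_{S_B}\int_0^\infty g(r^B\zeta)\,r^{-2}\,dr\,\sigma(d\zeta).
\end{equation}

Suppose that $\psi_0(u)=0$. For $\sigma$-a.e.\ $\zeta$ the continuous function $r\mapsto\skp{u}{r^B\zeta}$ then takes values in $2\pi\Z$ and tends to $0$ as $r\to0$. So it vanishes, and fullness gives $u=0$. Hence \eqref{eq:scaling} shows that $\psi_0$ is comparable to the radial part $\tau$ of the generalized polar coordinates with respect to $B^*$. By Lemma 2.1 in \cite{BMS}, $\tau$ is bounded below by positive powers of the norm, both near $0$ and near infinity. We obtain $C>0$ and $0<\delta<\rho$ with
\begin{equation}\label{eq:lower}
\psi_0(u)\ge C\min\{\norm{u}^\delta,\norm{u}^\rho\},\qquad u\in\R^k.
\end{equation}

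Together with a $\sigma$-finite measure space $(S,\Sigma,\Theta)$ the law $\mu$ generates an independently scattered random measure $M$. If a kernel $F:S\to\R^{n\times k}$ is integrable with respect to $M$, then $V=\int_SF\,dM$ satisfies
\begin{equation}\label{eq:cf}
\E\,\e^{\im\skp{u}{V}}=\exp\Big(-\int_S\psi_0(F(s)^*u)\,\Theta(ds)\Big),\qquad u\in\R^n,
\end{equation}
see Theorem 5.4 in \cite{KSint}. Only this formula will be needed.

\begin{defi}
A linear space $\cH$ of real random variables is called \textit{operator-stable} if every random vector $V$ with components in $\cH$ has a characteristic function of the form \eqref{eq:cf}. Here $\mu$, $\Theta$ and $F$ may depend on $V$. The \textit{span} of a random vector or field is the linear span of all its real components, without taking a closure.
\end{defi}

\begin{example}
(a) The span of any $\sas$ process with $0<\alpha<2$ is operator-stable. Indeed, a nonzero $\sas$ vector is a linear image of a full one, whose law can serve as $\mu$ with $S$ a single point.

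(b) The span of any family of integrals with respect to $M$ is operator-stable. This covers the moving-average and the harmonizable fields of \cite{KS} whenever their generator is symmetric and has no Gaussian component. The kernels need not commute with $B$.
\end{example}

For an element $\xi$ of an operator-stable space $\cH$ put $\psi(\xi)=-\ln\E\,\e^{\im\xi}\in[0,\infty)$. Assume for the moment that $\cH$ is finite-dimensional and let $V=(V_1,\dots,V_n)$ be a basis. We identify $\xi=\skp{u}{V}$ with the linear function $\xi(w)=\skp{u}{w}$ on $\R^n$, and we put $\norm{\xi}=\norm{u}$. By \eqref{eq:cf},
\[
\psi(\xi)=\int g_\xi\,d\nu,\qquad\text{where }g_\xi(w)=1-\cos\xi(w).
\]
The L\'evy measure $\nu$ is the image of $\Theta\otimes\nu_0$ under $(s,x)\mapsto F(s)x$, with the origin removed. Let $K$ denote its support. The addition theorem for the cosine gives
\begin{equation}\label{eq:par}
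\psi(a+c)+\psi(a-c)=2\psi(a)+2\psi(c)-2\int g_a\,g_c\,d\nu,\qquad a,c\in\cH.
\end{equation}

All that we use of operator-stability is contained in the next lemma. For $\sas$ laws the equivalence of (i) and (iii) is classical, see Theorem 3.5.3 in \cite{ST}.

\begin{lemma}\label{lem:basic}
Let $\cH$ be a finite-dimensional operator-stable space.
\begin{itemize}
\item[(a)] There are $C,\delta>0$ such that $\psi(\xi)\ge C\norm{\xi}^\delta$ whenever $\norm{\xi}\ge1$.
\item[(b)] For $a,c\in\cH$ the following statements are equivalent:
\begin{itemize}
\item[(i)] $a$ and $c$ are independent;
\item[(ii)] $\sin a(w)\,\sin c(w)=0$ for all $w\in K$;
\item[(iii)] $a(w)\,c(w)=0$ for all $w\in K$.
\end{itemize}
\end{itemize}
\end{lemma}

\begin{proof}
(a) For $R\ge1$ and $\norm{u}=1$ we deduce from \eqref{eq:lower} that
\[
\psi(R\skp{u}{V})\ge CR^\delta\int_S\min\{\norm{F(s)^*u}^\delta,\norm{F(s)^*u}^\rho\}\,\Theta(ds).
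\]
The integral is positive, because $\skp{u}{V}\ne0$. By Fatou's lemma it is lower semicontinuous in $u$. Hence it is bounded away from zero on the unit sphere.

(b) If (i) holds, then \eqref{eq:par} applied to $2a$ and $2c$ gives $\int\sin^2a\,\sin^2c\,d\nu=0$. This implies (ii) by continuity.

Assume (ii). By \eqref{eq:polar} and continuity, for $\Theta\otimes\sigma$-a.e.\ $(s,\zeta)$ the function $\sin a\,\sin c$ vanishes along the whole curve $w(r)=F(s)r^B\zeta$, $r>0$. Since $w(r)\to0$ as $r\to0$, we get $a(w(r))\,c(w(r))=0$ for small $r$. This product is real analytic in $r>0$, so it vanishes identically. Thus $ac=0$ holds $\nu$-a.e., and (iii) follows.

Finally, (iii) gives $\psi(\lambda a+\lambda'c)=\psi(\lambda a)+\psi(\lambda'c)$ for all real $\lambda,\lambda'$, which is (i).
\end{proof}

Any finitely many elements of an operator-stable space lie in a finite-dimensional one, where the lemma applies. Two consequences of (iii) will be used without further mention. The elements that are independent of a given element form a subspace. Moreover, subspaces $\cH_1,\dots,\cH_q$ are mutually independent as soon as any two elements taken from different ones are independent, because then $\psi(\sum\xi_i)=\sum\psi(\xi_i)$ for $\xi_i\in\cH_i$.

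\begin{defi}
A \textit{splitting} of a linear space $\cH$ of random variables is a linear projection $\Pi:\cH\to\cH$ whose range and kernel are independent.
\end{defi}

Splittings behave like the $L^p$-projections of Banach space theory \cite{Beh}.

\begin{lemma}\label{lem:split}
Let $\Pi$ and $\Pi'$ be splittings of an operator-stable space $\cH$.
\begin{itemize}
\item[(a)] We have $\psi(\Pi\xi)\le\psi(\xi)$. If $a$ and $c$ are independent, then so are $\Pi a$ and $\Pi c$.
\item[(b)] $\Pi$ and $\Pi'$ commute, and $I-\Pi$ and $\Pi\Pi'$ are splittings. Hence the splittings form a Boolean algebra, which is finite if $\dim\cH<\infty$.
\end{itemize}
\end{lemma}

\begin{proof}
We regard the finitely many variables that occur as functions on a common set $K$. As $\Pi\xi$ and $\xi-\Pi\xi$ are independent, we have $\psi(\xi)=\psi(\Pi\xi)+\psi(\xi-\Pi\xi)$. By Lemma \ref{lem:basic} their product vanishes on $K$, so that
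\begin{equation}\label{eq:supp}
\{\Pi\xi\ne0\}\subset\{\xi\ne0\}\quad\text{on }K.
\end{equation}
This proves (a).

Clearly $I-\Pi$ is a splitting. Let $\eta=(I-\Pi)\Pi'\Pi\xi$. Two applications of \eqref{eq:supp} give $\{\eta\ne0\}\subset\{\Pi\xi\ne0\}$. On the other hand $\eta\in\ker\Pi$, so $\eta\cdot\Pi\xi=0$ on $K$. Hence $\eta$ vanishes on $K$, which means that $\eta=0$. Thus $\Pi'$ preserves the range of $\Pi$, and by the same argument its kernel. So the two projections commute. The range of $\Pi\Pi'$ is independent of $\ker\Pi$ and of $\ker\Pi'$, and therefore of their sum $\ker\Pi\Pi'$. Finally, commuting projections of a finite-dimensional space are simultaneously diagonalizable, so there are only finitely many.
\end{proof}

\section{Conditional independence}
Statements about the (conditional) independence of linear spaces refer to the $\sigma$-fields that they generate. The main result of this paper reads as follows.

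\begin{theorem}\label{thm:main}
Let $\cH=\cP+\cF$ be an operator-stable space, where $\cP$ and $\cF$ are subspaces, and let $\cN\subset\cP\cap\cF$ be a finite-dimensional subspace. Then the following statements are equivalent:
\begin{itemize}
\item[(i)] $\cP$ and $\cF$ are conditionally independent given $\cN$.
\item[(ii)] There is a splitting $\Pi$ of $\cH$ such that
\begin{equation}\label{eq:adm}
\Pi\cF\subset\cN\quad\text{and}\quad(I-\Pi)\cP\subset\cN.
\end{equation}
\end{itemize}
In this case there is a unique least splitting $\Pi$ with \eqref{eq:adm}, in the sense that $\Pi\Pi'=\Pi$ for every splitting $\Pi'$ with \eqref{eq:adm}.
\end{theorem}

Note that \eqref{eq:adm} implies
\begin{equation}\label{eq:cons}
\Pi\cN\subset\cN,\qquad\Pi\cH\subset\cP,\qquad\ker\Pi\subset\cF.
\end{equation}
To recover \eqref{eq:intro}, let $\cP$, $\cF$ and $\cN$ be the spans of $(X,Y)$, $(Y,Z)$ and $Y$, and choose bases $Y'$ of $\Pi\cN$ and $Y''$ of $(I-\Pi)\cN$. If $Y$ is real-valued, the theorem says that $Z-bY$ is independent of $(X,Y)$ for some $b$, or that $X-aY$ is independent of $(Y,Z)$ for some $a$.

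We prepare the proof by two lemmas, in which $\cH$ is finite-dimensional. Let $l=\dim\cN$ and let $dz$ be a Lebesgue measure on $\cN$ (the unit mass if $l=0$). For $\xi\in\cH$ and $j\ge0$ define
\begin{align*}
\Gamma(\xi)&=\int_\cN\e^{-\psi(\xi+z)}\,dz,\\
\Phi_j^\xi(w_1,\dots,w_j)&=\int_\cN\e^{-2\psi(\xi+z)}\,g_{\xi+z}(w_1)\cdots g_{\xi+z}(w_j)\,dz.
\end{align*}
By Lemma \ref{lem:basic} (a) these integrals are finite and $\Phi_j^\xi$ is continuous. Moreover, $\Gamma$ is positive and even. The first lemma is Ginibre's argument \cite{Gin} in the present setting.

\begin{lemma}\label{lem:gin}
For all $\xi,\eta\in\cH$ we have
\begin{multline*}
\Gamma(2\xi)\Gamma(0)+\Gamma(2\eta)\Gamma(0)-2\,\Gamma(\xi+\eta)\Gamma(\xi-\eta)\\
=2^l\sum_{j=0}^\infty\frac{2^j}{j!}\int\big(\Phi_j^\xi-\Phi_j^\eta\big)^2\,d\nu^{\otimes j}.
\end{multline*}
\end{lemma}

\begin{proof}
Write $\Gamma(\xi+\eta)\Gamma(\xi-\eta)$ as a double integral and substitute $z+z'$ and $z-z'$ for the two variables. The Jacobian is $2^l$. With $a=\xi+z$ and $c=\eta+z'$ we obtain from \eqref{eq:par} that
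\begin{align*}
\Gamma(\xi+\eta)\Gamma(\xi-\eta)&=2^l\int_\cN\int_\cN\e^{-\psi(a+c)-\psi(a-c)}\,dz\,dz'\\
&=2^l\int_\cN\int_\cN\e^{-2\psi(a)}\,\e^{-2\psi(c)}\exp\Big(2\int g_ag_c\,d\nu\Big)\,dz\,dz'\\
&=2^l\sum_{j=0}^\infty\frac{2^j}{j!}\int\Phi_j^\xi\,\Phi_j^\eta\,d\nu^{\otimes j}.
\end{align*}
In the last step we expanded the exponential and used Tonelli's theorem, all terms being nonnegative. Apply this to the pairs $(\xi,\xi)$, $(\eta,\eta)$ and $(\xi,\eta)$. The three series are finite, and combining them gives the assertion.
\end{proof}

\begin{lemma}\label{lem:point}
Assume (i) of Theorem \ref{thm:main}. Then for all $p\in\cP$ and $f\in\cF$ there is a $z\in\cN$ such that $p+z$ and $f-z$ are independent.
\end{lemma}

\begin{proof}
Let $Y$ be a basis of $\cN$, and normalize $dz$ accordingly. For $\xi\in\cH$ the complex measure $\E(\e^{\im\xi};Y\in dy)$ has the integrable Fourier transform $u\mapsto\exp(-\psi(\xi+\skp{u}{Y}))$. It therefore has a continuous density $q_\xi$, and $q_\xi(0)=(2\pi)^{-l}\Gamma(\xi)$. Since $\E(\e^{\im\xi}\mid Y)=q_\xi(Y)/q_0(Y)$, conditional independence gives $q_{p+f}\,q_0=q_p\,q_f$ almost everywhere on the open set $\{q_0>0\}$. This set contains the origin, so by continuity
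\[
\Gamma(p+f)\Gamma(0)=\Gamma(p)\Gamma(f),\qquad p\in\cP,\ f\in\cF.
\]
Fix $p$ and $f$, and use this identity for $2p$ and $\pm2f$. It shows that the left-hand side in Lemma \ref{lem:gin} vanishes for $\xi=p+f$ and $\eta=p-f$. By continuity we conclude that
\begin{equation}\label{eq:Phi}
\Phi_j^{p+f}=\Phi_j^{p-f}\quad\text{on }K^j\text{ for all }j\ge0.
\end{equation}

Let $m_\pm$ be the finite measure with density $\e^{-2\psi}$ with respect to Lebesgue measure on the affine space $H_\pm=p\pm f+\cN$. Choose a dense sequence $(w_i)$ in $K$ and consider the continuous map
\[
G:\cH\to[0,2]^{\mathbb N},\qquad G(\xi)=(g_\xi(w_i))_{i\ge1}.
\]
By \eqref{eq:Phi} the images of $m_+$ and $m_-$ under $G$ have the same mixed moments. They coincide by the Stone--Weierstrass theorem. The set $G(H_-)$ is $\sigma$-compact, hence Borel, and it carries the image of $m_-$. So for almost every $\xi\in H_+$ there is a $\xi'\in H_-$ with $G(\xi')=G(\xi)$, that is, with $g_{\xi'}=g_\xi$ on $K$.

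Let $\xi$ tend to $p+f$ through such points. Since $\psi(\xi')=\psi(\xi)$, the corresponding $\xi'$ remain bounded by Lemma \ref{lem:basic} (a). A limit point has the form $p-f+2z$ with $z\in\cN$, and it satisfies
\[
\cos(p+f)=\cos(p-f+2z)\quad\text{on }K.
\]
Equivalently, $\sin(p+z)\,\sin(f-z)=0$ on $K$. Now Lemma \ref{lem:basic} (b) completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We first recall an elementary fact. If $\cG_1,\cG_2$ are independent $\sigma$-fields and $\cG_i'\subset\cG_i$ are sub-$\sigma$-fields, then
\begin{equation}\label{eq:elem}
\begin{gathered}
\cG_1\vee\cG_2'\text{ and }\cG_1'\vee\cG_2\\
\text{are conditionally independent given }\cG_1'\vee\cG_2'.
\end{gathered}
\end{equation}
Under (ii) let $\cG_1,\cG_2,\cG_1',\cG_2'$ be generated by $\Pi\cH$, $\ker\Pi$, $\Pi\cN$ and $(I-\Pi)\cN$, respectively. Then (i) follows from \eqref{eq:adm} and \eqref{eq:elem}.

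Conversely assume (i), and suppose first that $\dim\cH<\infty$. For a finite set $T\subset K$ and an arbitrary set $J\subset K$ let $\mathcal M(T,J)$ consist of all $(p,f)\in\cP\times\cF$ for which there is a $z\in\cN$ with
\[
p+z=0\ \text{ on }T\setminus J\qquad\text{and}\qquad f-z=0\ \text{ on }T\cap J.
\]
This is a linear subspace of $\cP\times\cF$, and for fixed $T$ there are only finitely many such subspaces. By Lemmas \ref{lem:point} and \ref{lem:basic} (b) they cover $\cP\times\cF$. Hence one of them is the whole space. The sets
\[
\{J\subset K:\mathcal M(T,J)=\cP\times\cF\}
\]
are thus nonempty. They are closed in the compact space $\{0,1\}^K$ and decrease as $T$ increases. So there is a $J$ that belongs to all of them.

Let $\mathcal A$ and $\mathcal C$ be the spaces of elements of $\cH$ that vanish on $K\setminus J$ and on $J$, respectively. They are independent by Lemma \ref{lem:basic} (b), and in particular $\mathcal A\cap\mathcal C=\{0\}$. Choose $T$ such that $T\cap J$ and $T\setminus J$ have the same linear spans as $J$ and $K\setminus J$. Then for every $(p,f)$ there is a $z\in\cN$ with $p+z\in\mathcal A$ and $f-z\in\mathcal C$. It follows that $\cH=\mathcal A\oplus\mathcal C$. Let $\Pi$ be the projection onto $\mathcal A$ along $\mathcal C$. Taking $p=0$ we find $\Pi f=z\in\cN$, and taking $f=0$ we find $(I-\Pi)p=-z\in\cN$. This proves (ii).

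In general, consider all pairs of finite-dimensional spaces $\cP',\cF'$ with $\cN\subset\cP'\subset\cP$ and $\cN\subset\cF'\subset\cF$. For each pair the set of splittings of $\cP'+\cF'$ with \eqref{eq:adm} is nonempty, and it is finite by Lemma \ref{lem:split}. Such a splitting maps $p$ into $p+\cN$ and $f$ into $\cN$. It therefore restricts to a splitting of the same kind for each smaller pair. An inverse limit of nonempty finite sets over a directed set is nonempty, and any of its elements defines the required splitting of $\cH$.

Finally let $\Pi,\Pi'$ be splittings with \eqref{eq:adm}, where $\Pi$ is chosen such that $\dim\Pi\cN$ is minimal. By \eqref{eq:cons} the projection $\Pi(I-\Pi')$ takes its values in $\Pi\cF\subset\cN$. Hence the splitting $\Pi\Pi'=\Pi-\Pi(I-\Pi')$ also satisfies \eqref{eq:adm}, and
\[
\Pi\cN=\Pi\Pi'\cN\oplus\Pi(I-\Pi')\cH.
\]
Minimality gives $\Pi\Pi'=\Pi$. Two least splittings are equal because they commute.
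\end{proof}

\begin{example}\label{ex:sharp}
Symmetry, scaling and the condition $\dim\cN<\infty$ are all needed.

(a) Let $Y>0$ have the Laplace transform $\exp(-\lambda^\alpha)$ with $\alpha<1$, and let $C_1,C_2$ be standard Cauchy variables, all three independent. The vector $(X,Y,Z)=(YC_1,Y,YC_2)$ has the characteristic function $\exp(-(|u_1|+|u_3|-\im u_2)^\alpha)$, so it is strictly $\alpha$-stable. Clearly $X$ and $Z$ are conditionally independent given $Y$. But no variable $X-aY$ or $Z-bY$ is independent of $Y$.

(b) Let $X$ and $Z$ be independent symmetrized Poisson variables and put $Y=X+\sqrt2\,Z$. Then $(X,Y,Z)$ is symmetric and infinitely divisible. Both $X$ and $Z$ are functions of $Y$, so they are conditionally independent given $Y$. Again no variable $X-aY$ or $Z-bY$ is independent of $Y$.

(c) Let $\cN$ be the span of an $\sas$ L\'evy motion $Y$ on $[0,1]$ with jumps $y_i$. With independent random signs put $X=\sum\varepsilon_iy_i$ and $Z=\sum\varepsilon_i'y_i$. These variables are jointly $\sas$ with $Y$, and they are conditionally independent given $\cN$. Suppose that $\Pi$ satisfies \eqref{eq:adm}. Then $\Pi Z=\int h\,dY$ for a step function $h$, and this variable is independent of $Z-\Pi Z$. By Lemma \ref{lem:basic} we get $h(1-h)=h(1+h)=0$, so $\Pi Z=0$. In the same way $\Pi X=X$. This is impossible, because $X$ and $Z$ have common jumps and are not independent.
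\end{example}

\section{Markov processes}
Let $T\subset\R$ and let $\X=\{X(t):t\in T\}$ be an $\R^m$-valued process whose span $\cH$ is operator-stable. Denote by $\cN_t$, $\cP_t$ and $\cF_t$ the spans of $X(t)$, of $\{X(s):s\le t\}$ and of $\{X(s):s\ge t\}$. We call $\X$ \textit{Markov} if $\cP_t$ and $\cF_t$ are conditionally independent given $\cN_t$ for every $t\in T$. No regularity of transition probabilities is assumed. Splittings act on random vectors componentwise, so they commute with multiplication by deterministic matrices.

\begin{prop}\label{prop:nest}
$\X$ is Markov if and only if there are splittings $\Pi_t$, $t\in T$, of $\cH$ such that for all $s\le t$
\begin{equation}\label{eq:nest}
\Pi_s\Pi_t=\Pi_s,\qquad\Pi_s\cN_t\subset\cN_s,\qquad(I-\Pi_t)\cN_s\subset\cN_t.
\end{equation}
If $T\in\{\Z,\R\}$ and $\X$ is stationary, they can be chosen such that $\theta_h\Pi_t=\Pi_{t+h}\theta_h$, where $\theta_h$ is the linear map of $\cH$ given by $\theta_hX(t)=X(t+h)$.
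\end{prop}

\begin{proof}
Sufficiency is immediate from Theorem \ref{thm:main}. Conversely let $\Pi_t$ be the least splitting for $(\cP_t,\cF_t,\cN_t)$. Then the two inclusions hold. For $s\le t$ the projection $\Pi_s(I-\Pi_t)$ takes its values in $\Pi_s\cF_t\subset\cN_s$, by \eqref{eq:cons}. Hence $\Pi_s\Pi_t$ satisfies \eqref{eq:adm} at time $s$. Since $\Pi_s$ is least, we get $\Pi_s=\Pi_s\Pi_t$. In the stationary case $\theta_h$ is a bijection that preserves joint laws, so the last claim follows from the uniqueness of the least splitting.
\end{proof}

We can now answer the question raised in the introduction.

\begin{theorem}\label{thm:real}
Let $0<\alpha<2$ and $T\in\{\Z,\R\}$. A real, stationary $\sas$ process $\X\ne0$ is Markov if and only if $\X$ or its time reversal has the following property. There is a $\varrho\in[-1,1]$, with $\varrho\ge0$ if $T=\R$, such that
\begin{equation}\label{eq:ar}
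X(t)-\varrho^{\,t-s}X(s)\ \text{ is independent of }\cP_s\ \text{ for all }s<t.
\end{equation}
For $T=\R$ this means that $\X$ is constant in time, or consists of independent variables, or has the finite-dimensional distributions of a multiple of \eqref{eq:right} or \eqref{eq:left}.
\end{theorem}

\begin{proof}
Condition \eqref{eq:ar} implies the Markov property, which is invariant under time reversal. Conversely take $\Pi_t$ as in Proposition \ref{prop:nest}. Since $\cN_t$ is one-dimensional, either $\Pi_tX(t)=X(t)$ for all $t$, or $\Pi_tX(t)=0$ for all $t$. Reversing time and replacing $\Pi_t$ by $I-\Pi_{-t}$ interchanges the two cases, so we consider the first.

Then $\cP_s\subset\Pi_s\cH$, and for $s\le t$ we have $\Pi_sX(t)=R(t-s)X(s)$ with a real function $R$. Hence $X(t)-R(t-s)X(s)\in\ker\Pi_s$ is independent of $\cP_s$. The first relation in \eqref{eq:nest} gives $R(s+t)=R(s)R(t)$, and Lemma \ref{lem:split} (a) gives $|R|\le1$. For $T=\Z$ this proves \eqref{eq:ar}. For $T=\R$ we also have $R(t)=R(t/2)^2\ge0$. Thus $R$ is monotone and $R(t)=\varrho^t$ for $t>0$.

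Finally, \eqref{eq:ar} and the law of $X(0)$ determine all finite-dimensional distributions. For $0<\varrho<1$ they are those of a multiple of \eqref{eq:right} with $\lambda=-\ln\varrho$. The values $\varrho=1$ and $\varrho=0$ give the two degenerate cases.
\end{proof}

For $\alpha<2$ there are many self-similar $\sas$ processes with stationary increments, see Chapter 7 of \cite{ST}. Only the obvious ones are Markov.

\begin{cor}
Let $\X=\{X(t):t\ge0\}\ne0$ be a real $\sas$ Markov process with $0<\alpha<2$, which has stationary increments and is self-similar with index $H>0$. Then either $H=1/\alpha$ and $\X$ is a L\'evy motion, or $H=1$ and $X(t)=tX(1)$.
\end{cor}

\begin{proof}
The Lamperti transform $u\mapsto\e^{-Hu}X(\e^u)$ is stationary, Markov and stochastically continuous, so Theorem \ref{thm:real} applies with $\varrho>0$. If $\varrho=1$, then $X(t)=t^HX(1)$, and stationarity of the increments gives $H=1$.

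Otherwise we may assume that $X(t)=t^\kappa Y(t)$ for $t>0$, where either
\begin{align*}
&Y(t)=L(t^{\alpha\lambda}),\quad\kappa=H-\lambda,\qquad\text{or}\\
&Y(t)=L(t^{-\alpha\lambda}),\quad\kappa=H+\lambda,
\end{align*}
with $\lambda>0$ and an $\sas$ L\'evy motion $L$. The process $Z(t)=t^{-\kappa}(X(1+t)-X(1))$ has the law of $Y$, so its increments are independent. Let $\Pi$ be the splitting that retains the increments of $Y$ on $[1,2]$, and put $\eta=Y(2)-Y(1)\ne0$. For $t\ge1$ we have $\Pi Z(t)=(1+1/t)^\kappa\eta$ in the first case and $\Pi Z(t)=t^{-\kappa}\eta$ in the second. By Lemma \ref{lem:split} (a) the increments of $\Pi Z$ are independent, which forces $\kappa=0$. So we are in the first case and $X(t)=L(t^{\alpha H})$. Stationarity of the increments now gives $\alpha H=1$.
\end{proof}

In higher dimensions the two directions of time can occur together, and the two parts may be driven by dependent noises. This is the continuous-time form of the mixed causal and noncausal autoregressions in \cite{GJ}. For an $m\times m$ matrix $A$ let $Q_-,Q_0,Q_+$ be the spectral projections belonging to the eigenvalues with negative, zero and positive real part. Integrals of smooth functions against c\`adl\`ag processes are defined by partial integration, and improper integrals are limits in probability.

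\begin{theorem}\label{thm:multi}
Let $\X=\{X(t):t\in\R\}$ be a stationary, stochastically continuous $\R^m$-valued process with operator-stable span, and let $X(0)$ be full. Then $\X$ is Markov if and only if there are an $m\times m$ matrix $A$, a two-sided L\'evy process $L$ with $Q_0L=0$, and a random vector $W=Q_0W$ independent of $L$, such that for each $t$
\begin{equation}\label{eq:rep}
X(t)=\int_{-\infty}^t\e^{(t-r)A}Q_-\,dL(r)-\int_t^\infty\e^{(t-r)A}Q_+\,dL(r)+\e^{tA}W\quad\text{a.s.}
\end{equation}
If $\X$ is $\sas$ and Markov, then $L$ and $W$ can be taken to be $\sas$.
\end{theorem}

\begin{proof}
Assume \eqref{eq:rep} and fix $t$. Let $\cG_1$ be generated by $W$ and the increments of $L$ before $t$, and $\cG_2$ by the increments of $L$ after $t$. Let $\cG_1'$ and $\cG_2'$ be generated by $(Q_-+Q_0)X(t)$ and $Q_+X(t)$. By \eqref{eq:rep}, $X(s)$ is measurable with respect to $\cG_1\vee\cG_2'$ for $s\le t$, and with respect to $\cG_1'\vee\cG_2$ for $s\ge t$. So \eqref{eq:elem} gives the Markov property.

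Conversely let $\X$ be Markov and take $\Pi_t$ as in Proposition \ref{prop:nest}. Since $X(t)$ is full, there is a unique matrix $P$ with $\Pi_tX(t)=PX(t)$. It is a projection and does not depend on $t$. The vectors $U(t)=PX(t)$ and $U'(t)=(I-P)X(t)$ are full in $E=P\R^m$ and in $E'=(I-P)\R^m$. Their components span $\Pi_t\cN_t$ and $(I-\Pi_t)\cN_t$, respectively. By \eqref{eq:nest} there are unique linear maps $R(t)$ of $E$ and $R'(t)$ of $E'$, $t\ge0$, such that for $s\le t$
\begin{equation}\label{eq:semi}
\begin{aligned}
\Pi_sX(t)&=\Pi_sU(t)=R(t-s)U(s),\\
(I-\Pi_t)X(s)&=(I-\Pi_t)U'(s)=R'(t-s)U'(t).
\end{aligned}
\end{equation}
Both families are semigroups, because the splittings are nested.

By Lemma \ref{lem:split} (a), $(R(t)-I)U(0)=\Pi_0(U(t)-U(0))$ tends to zero in probability as $t\downarrow0$. Hence $R$ is continuous. The same lemma gives $\psi(\skp{u}{R(t)U(0)})\le\psi(\skp{u}{U(0)})$, so $R$ is bounded by Lemma \ref{lem:basic} (a). The same arguments apply to $R'$. We obtain a matrix $A$ commuting with $P$ such that $R(t)=\e^{tA}$ on $E$ and $R'(t)=\e^{-tA}$ on $E'$. By boundedness the purely imaginary eigenvalues of $A$, including $0$, are semisimple.

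Put $Y(t)=\e^{-tA}X(t)$. Then \eqref{eq:semi} becomes
\begin{equation}\label{eq:Y}
\begin{aligned}
\Pi_sY(t)&=\Pi_sY(s)=PY(s),\\
(I-\Pi_t)Y(s)&=(I-\Pi_t)Y(t)=(I-P)Y(t),\qquad s\le t.
\end{aligned}
\end{equation}
So the components of $Y(t)-Y(s)$ lie in the range of the splitting $\Pi_t-\Pi_s$. For disjoint intervals these ranges are independent. Thus $Y$ is a stochastically continuous process with independent increments, and it has a c\`adl\`ag modification by Theorem 11.5 in \cite{Sato}. Using this modification define
\[
L(t)=X(t)-X(0)-A\int_0^tX(r)\,dr.
\]
The increments of $L$ are stationary because $\X$ is stationary. They are independent because $L(t)-L(s)=\int_s^t\e^{rA}\,dY(r)$. Hence $L$ is a L\'evy process, and
\[
\e^{-tA}X(t)-\e^{-sA}X(s)=\int_s^t\e^{-rA}\,dL(r).
\]
Multiply by $\e^{tA}Q_-$ and let $s\to-\infty$. By stationarity $\e^{(t-s)A}Q_-X(s)\to0$ in probability, so $Q_-X(t)$ is the first term in \eqref{eq:rep}. Multiplying by $\e^{sA}Q_+$ and letting $t\to\infty$ identifies the second term.

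It remains to treat $Q_0X(t)$. Fix $u\in\R^m$ and consider
\[
\chi(t)=\psi(\skp{u}{Q_0PY(t)}),\qquad\chi'(t)=\psi(\skp{u}{Q_0(I-P)Y(t)}).
\]
For $s\le t$, the independence of range and kernel of $\Pi_s$ and $\Pi_t$ together with \eqref{eq:Y} yields
\begin{align*}
\chi(t)-\chi(s)&=\psi(\skp{u}{Q_0P(Y(t)-Y(s))}),\\
\chi'(s)-\chi'(t)&=\psi(\skp{u}{Q_0(I-P)(Y(t)-Y(s))}).
\end{align*}
In particular both functions are monotone. By semisimplicity there are $t_j\to\infty$ with $\e^{\pm t_jA}Q_0\to Q_0$. Since $Y(t)$ has the law of $\e^{-tA}X(0)$, we get $\chi(\pm t_j)\to\chi(0)$ and $\chi'(\pm t_j)\to\chi'(0)$. So $\chi$ and $\chi'$ are constant, and therefore $W=Q_0Y(t)$ does not depend on $t$. This gives $Q_0X(t)=\e^{tA}W$ and $Q_0L=0$. By \eqref{eq:Y} we have
\[
(\Pi_t-\Pi_s)W=Q_0P(Y(t)-Y(s))=0
\]
for all $s\le t$. Hence $W$ is independent of the increments of $Y$, and thus of $L$.

The components of $L$ and $W$ are limits in probability of elements of $\cH$, which proves the last statement.
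\end{proof}

\begin{remark}
(a) For any matrix $A$, any $\sas$ L\'evy process $L$ with $Q_0L=0$ and any independent $\sas$ vector $W=Q_0W$ whose law is invariant under all $\e^{tA}$, formula \eqref{eq:rep} defines a stationary $\sas$ Markov process. So the list is complete in both directions.

(b) Suppose that $\{X(t):t>0\}$ is operator-self-similar with space exponent $D$. Then $u\mapsto\e^{-uD}X(\e^u)$ is stationary and has the same spaces $\cN_t$, up to the change of time. Theorem \ref{thm:multi} therefore also describes all full, stochastically continuous, operator-self-similar Markov processes with operator-stable span.
\end{remark}

\section{Markov fields on graphs}
Finally we consider a full random vector $V=(V_1,\dots,V_n)$ with operator-stable span $\cH$, regarded as a field on $\{1,\dots,n\}$. Its \textit{dependence graph} joins $i\ne j$ unless $V_i$ and $V_j$ are conditionally independent given all other components.

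By Lemma \ref{lem:split} the splittings of $\cH$ form a finite Boolean algebra. We call the ranges of its atoms the \textit{blocks} of $V$. They are mutually independent and their direct sum is $\cH$. A block \textit{involves} the index $i$ if $V_i$ has a nonzero coefficient in one of its elements.

\begin{theorem}\label{thm:graph}
\begin{itemize}
\item[(a)] Two different indices are joined in the dependence graph of $V$ if and only if some block involves both.
\item[(b)] The dependence graph of $V$ is a union of complete graphs on sets $I_1,\dots,I_n$ with $i\in I_i$ for every $i$.
\item[(c)] Conversely, for each $0<\alpha<2$, every graph as in (b) is the dependence graph of a full $\sas$ vector.
\end{itemize}
\end{theorem}

\begin{proof}
(a) Let $\cP$ be spanned by all components except $V_j$, let $\cF$ be spanned by all components except $V_i$, and let $\cN=\cP\cap\cF$. Since $\cN$ is the whole intersection, \eqref{eq:adm} is equivalent to $\Pi\cH\subset\cP$ and $\ker\Pi\subset\cF$. The range of a splitting can be any sum of blocks, and the kernel is then the sum of the remaining blocks. By Theorem \ref{thm:main}, $i$ and $j$ are therefore not joined if and only if each block lies in $\cP$ or in $\cF$.

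(b) Choose bases of the blocks and collect them in a vector $\varepsilon=\Lambda V$. As $\det\Lambda\ne0$, we can order the components of $\varepsilon$ such that $\Lambda_{ii}\ne0$ for all $i$. Let $I_i$ be the set of indices involved in the block containing $\varepsilon_i$, and apply (a).

(c) Choose a strictly diagonally dominant matrix $\Lambda$ such that $\Lambda_{ij}\ne0$ if and only if $j\in I_i$. Let $\varepsilon_1,\dots,\varepsilon_n$ be independent standard $\sas$ variables and put $V=\Lambda^{-1}\varepsilon$. The blocks of $V$ are the lines $\R\varepsilon_i$, so the claim follows from (a).
\end{proof}

\begin{cor}
If the dependence graph of $V$ contains no triangle, then it has at most $n$ edges. In particular, it cannot be the nearest-neighbour graph of a box in $\Z^d$ that contains a rectangle of $2\times3$ vertices.
\end{cor}

\begin{proof}
Without triangles each set $I_i$ has at most two elements. The graph of such a box has no triangle, is connected and has two independent cycles, so it has more than $n$ edges.
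\end{proof}

\begin{remark}
(a) Thus no $\sas$ field with $\alpha<2$ has the dependence graph of the Gaussian lattice free field on such a box. The linear models used in (c) are those of \cite{MK}, except that directed cycles are allowed. Theorem \ref{thm:graph} shows that they already produce every possible dependence graph.

(b) Our results do not cover skewed laws or laws with both a Gaussian and a non-Gaussian component. Example \ref{ex:sharp} (a) shows that a criterion for skewed stable laws has to allow for nonlinear mechanisms.
\end{remark}

\end{document}
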